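\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\pp}{\mathfrak p}

\begin{document}
\title[Lipschitz cores and intersections of $p$-energy domains]{Lipschitz cores and intersections of $p$-energy domains on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the relation between the domains $\F_p$ of the critical $p$-energy norms for different values of $p$. Let $\beta_p$ be the $p$-walk dimension. The space $\F_{p_1}\cap\F_{p_2}$ is trivial if the graph of $\beta$ dips below its chord over $[p_1,p_2]$. Under local weak-monotonicity and capacity bounds, and outside a countable set of exponents, we prove a converse: if the graph lies transversally above the chord, the intersection is dense in both spaces. We also identify the best H\"older exponent of a non-constant function in $\F_p$ as $\inf_{q>p}(\beta_q-\beta_p)/(q-p)$. On the Sierpi\'nski gasket, Lipschitz functions turn out to be dense in the domain of the standard Dirichlet form, which disproves a conjecture of Murugan. On both the gasket and the Sierpi\'nski carpet, some pairs of Sobolev spaces have a dense intersection, while others share only the constants.
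\end{abstract}

\subjclass[2020]{28A80, 46E35, 31C25}
\keywords{$p$-energy, Besov norm, weak-monotonicity property, Lipschitz function, Sierpi\'nski gasket, Sierpi\'nski carpet.}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

On a smooth bounded domain, all the spaces $W^{1,p}$, $1<p<\infty$, are completions of one class, the Lipschitz functions. On a fractal no such class is given in advance, and a $p$-energy is built for each $p$ separately. This was done by Herman, Peirone and Strichartz \cite{HPS} on the Sierpi\'nski gasket, by Cao, Gu and Qiu \cite{CGQ} on p.c.f.\ sets, and by Shimizu \cite{Shi}, Kigami \cite{Kig} and Murugan and Shimizu \cite{MS} on carpets and more general spaces. The domain $\F_p$ is a Besov space at the critical exponent. Gao, Yu and Zhang \cite{GYZ} identified it, under sub-Gaussian estimates, with the domain of the heat kernel-based $p$-energy norm, and proved weak-monotonicity on nested fractals.

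These works keep $p$ fixed. Two basic questions concern the scale $\{\F_p\}$ as a whole.

\emph{How regular can a non-constant function in $\F_p$ be?} Murugan \cite[Section 6.3]{Mur} conjectured that the domain of the Dirichlet form on the Sierpi\'nski gasket contains no non-constant Lipschitz function. R.~Anttila and R.~Anttila \cite{AA} record this as open. They introduce the critical H\"older exponent of a domain, ask whether H\"older functions below this exponent are dense, and compute the exponent for a class of forms on an interval.

\emph{Do $\F_p$ and $\F_q$ have a non-constant function in common?} On the Vicsek set they share the piecewise affine functions \cite{BC}. Anttila, Eriksson-Bique and Shimizu \cite{AES} discovered Laakso-type spaces on which they share only the constants. In both cases the energy minimizers are explicit. We know of no such result for the gasket or the carpet.

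There is one obvious obstruction. By H\"older's inequality, a function in $\F_{p_1}\cap\F_{p_2}$ has an interpolated amount of Besov regularity for each $q\in(p_1,p_2)$. If this amount is supercritical, the function is constant. We prove that, apart from borderline cases, this is the only obstruction. Both questions are thereby reduced to the shape of the curve of critical exponents. On the gasket and the carpet this curve is neither convex nor concave, so both answers occur.

\subsection{Preliminaries}

\subsubsection{Basic definitions}

Let $(M,d)$ be a compact metric space of diameter $1$ and let $\mu$ be an $\alpha$-regular measure: $V(x,r):=\mu(B(x,r))\asymp r^\alpha$ for $0<r\le1$. For $B=B(x,r)$ write $\lambda B=B(x,\lambda r)$. A \emph{cut-off} for $B$ is a continuous $\psi:M\to[0,1]$ equal to $1$ on $B$ and to $0$ outside $2B$.

For $n\ge0$ let $r_n=2^{-n}$ and let $V_n$ be a maximal $r_n$-separated set. We regard the sets $V_n$ as disjoint, and call $n$ the \emph{level} of $v\in V_n$. Put $B_v=B(v,2r_n)$. Each $v\in V_n$, $n\ge1$, is given a parent in $V_{n-1}$ at distance less than $r_{n-1}$, so that $B_v$ is contained in the ball of its parent. For $u\in C(M)$ put
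\[
S_q(u,n)=\sum_{v\in V_n}\osc(u,B_v)^q\quad(q<\infty),\qquad S_\infty(u,n)=\max_{v\in V_n}\osc(u,B_v).
\]
Thus $u$ is $\delta$-H\"older if and only if $S_\infty(u,n)\le Cr_n^\delta$.

\subsubsection{Besov norms and critical exponents}

For $1<p<\infty$ and $A\subset M$ let
\[
\Phi^\sigma_{p,u}(r;A)=r^{-p\sigma}\int_A\frac1{V(x,r)}\int_{B(x,r)}|u(x)-u(y)|^p\,d\mu(y)\,d\mu(x).
\]
The space $B^\sigma_{p,\infty}$ consists of the $u\in L^p$ with $[u]^p_{B^\sigma_{p,\infty}}:=\sup_r\Phi^\sigma_{p,u}(r;M)<\infty$. Let $\sigma_p^\#$, assumed finite, be the supremum of the $\sigma$ for which it contains a non-constant function. We set
\[
\beta_p=p\sigma_p^\#,\qquad\tau_p=\beta_p-\alpha,\qquad\F_p=B^{\sigma_p^\#}_{p,\infty},\qquad[u]_p=[u]_{B^{\sigma_p^\#}_{p,\infty}},
\]
and give $\F_p$ the norm $\|u\|_{L^p}+[u]_p$.

\subsection{Local weak-monotonicity and main results}

As in the fractal part of \cite{GYZ}, we work in the range $\sigma_p^\#>\alpha/p$.

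\begin{definition}
We say that \emph{property $(R)_p$} holds if $\tau_p>0$ and there are constants $C,\Lambda,\kappa_p\ge1$ with the following properties.
\begin{itemize}
\item[(R1)] Every $u\in\F_p$ has a continuous version, and for all $x$ and $r$,
\[
\osc(u,B(x,r))^p\le Cr^{\tau_p}\liminf_{s\to0}\Phi^{\sigma_p^\#}_{p,u}\big(s;B(x,\Lambda r)\big).
\]
\item[(R2)] Every ball of radius $r\le2$ has a cut-off $\psi$ with $S_p(\psi,n)\le\kappa_p(r_n/r)^{\tau_p}$ whenever $r_n\le r$.
\end{itemize}
Suppose that $(R)_q$ holds for all $q$ in an interval $I$. We call $p\in I$ \emph{tame} if the constants can be chosen so that $\liminf\kappa_q<\infty$ as $q\to p$, from each side that lies in $I$.
\end{definition}

Condition (R1) is a local form of the weak-monotonicity property $(NE)$ of \cite{GYZ}, and (R2) is the usual capacity bound. Property $(R)_p$ holds on the nested fractals of \cite{GYZ} for all $p>1$, and on the Sierpi\'nski carpet for all $p\ge2$ (Subsection \ref{ss:verify}). \emph{All but countably many exponents are tame}, because each set $\{q:\kappa_q\le k\}$ has only countably many points that are isolated from one side.

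Our first result concerns intersections.

\begin{theorem}\label{t:inter}
Let $1<p_1<p_2<\infty$ and let $L$ be the affine function with $L(p_i)=\beta_{p_i}$.
\begin{itemize}
\item[(i)] If $\beta_q<L(q)$ for some $q\in(p_1,p_2)$, then $\F_{p_1}\cap\F_{p_2}$ consists of constants.
\item[(ii)] Suppose that $(R)_q$ holds on $[p_1,p_2]$ and that $p_1,p_2$ are tame. If for some $c>0$
\begin{equation}\label{e:chord}
\beta_q\ge L(q)+c(q-p_1)(p_2-q)\qquad(p_1\le q\le p_2),
\end{equation}
then $\F_{p_1}\cap\F_{p_2}$ is dense in $\F_{p_1}$ and in $\F_{p_2}$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{c:convex}
Suppose that $(R)_q$ holds on an interval $I$. If $\beta$ is strictly convex on $I$, then any two of the spaces $\F_q$, $q\in I$, share only the constants. If $\beta$ is not convex on $I$, then uncountably many pairs of them have an intersection that is dense in both.
\end{corollary}

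Our second result answers the questions of \cite{AA} on the value of the critical H\"older exponent and on density below it, for the spaces considered here.

\begin{theorem}\label{t:holder}
Suppose that $(R)_q$ holds on $[p,\infty)$ and that $p$ is tame. Put
\[
\delta_p=\inf_{q>p}\frac{\beta_q-\beta_p}{q-p}.
\]
If $0<\delta<\delta_p$, the $\delta$-H\"older functions in $\F_p$ are dense in $\F_p$. If $\delta>\delta_p$, they are all constant.
\end{theorem}

We now turn to fractals, with the Euclidean metric and the Hausdorff measure. On the gasket, $\F_2$ is the domain of the standard Dirichlet form and $\beta_2=\log_25$ \cite{Jon}.

\begin{theorem}\label{t:gasket}
On the Sierpi\'nski gasket every $p>1$ is tame, and the following hold.
\begin{itemize}
\item[(i)] The Lipschitz functions in $\F_2$ are dense in $\F_2$.
\item[(ii)] $\F_2\cap\F_q$ is dense in both spaces for an uncountable and unbounded set of $q>2$.
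\item[(iii)] If $1<p<\log_2(12/5)\approx1.26$, then $\F_p$ contains no non-constant Lipschitz function, and $\F_p\cap\F_q$ consists of constants for every $q>2$.
\end{itemize}
\end{theorem}

Part (i) disproves Murugan's conjecture.

\begin{theorem}\label{t:carpet}
On the Sierpi\'nski carpet the following hold.
\begin{itemize}
\item[(i)] For a set of $p>2$ of positive outer measure, the Lipschitz functions in $\F_p$ are dense in $\F_p$. For each such $p$, $\F_p\cap\F_q$ is dense in both spaces for an uncountable and unbounded set of $q>p$.
\item[(ii)] If $1<p<\log_3(27/8)\approx1.11$, then $\F_p$ contains no non-constant Lipschitz function, and $\F_p\cap\F_q$ consists of constants for all large $q$.
\end{itemize}
\end{theorem}

\begin{remark}
We do not treat the case in which the graph of $\beta$ stays above the chord but touches it or is tangent to it, nor the density statements when $\beta_p\le\alpha$. We also do not decide whether $p=2$ is among the exponents in Theorem \ref{t:carpet}(i).
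\end{remark}

The proofs have two main ingredients. The first merges a family of cut-offs that is good for two exponents $q_0<q_1$ with a family that is good for $q_1<q_2$. We use the first family where the slope is small and the second where it is large, and switch at stopping times. A gain at $q_1$ pays for all the switches. This is related to Lipschitz truncation \cite{AF}, but here the repaired parts are themselves repaired, indefinitely. The second ingredient is a higher integrability estimate for $p$-harmonic functions, which allows us to reach the critical spaces without loss. Its proof averages entropy over scales, as in Hochman and Shmerkin \cite{HS}, and is close in spirit to Heurteaux's theorem on quasi-Bernoulli measures \cite{Heu}. Theorem \ref{t:gasket}(i) uses only the first ingredient and an explicit computation.

\subsection{Structure of the paper}

In Section \ref{s:2} we reduce the density statements to the existence of suitable cut-offs. In Section \ref{s:3} we construct these and prove Theorems \ref{t:inter} and \ref{t:holder}. In Section \ref{s:4} we verify $(R)_p$ on fractals and prove Theorems \ref{t:gasket} and \ref{t:carpet}.

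\textbf{Notation}: $C$ and $c$ denote positive constants that do not depend on functions, locations or scales. We write $q'=q/(q-1)$. Logarithms without a subscript are in base $2$.

\section{Consequences of $(R)_p$: oscillation sums and density}\label{s:2}

\subsection{Energy and energy measures}

Comparing the integrand with an oscillation gives, for $u\in C(M)$,
\begin{equation}\label{e:PhiS}
\Phi^\sigma_{q,u}(s;M)\le Cr_n^{\alpha-q\sigma}S_q(u,n)\qquad(r_n/2<s\le r_n).
\end{equation}
Assume (R1). Summing it over the balls $B_v$, whose dilates have bounded overlap, and using \eqref{e:PhiS}, we get
\begin{equation}\label{e:equiv}
[u]_p^p\asymp\sup_nr_n^{-\tau_p}S_p(u,n)\asymp\liminf_{s\to0}\Phi^{\sigma_p^\#}_{p,u}(s;M)\qquad(u\in\F_p).
\end{equation}
In particular, (R2) is equivalent to the existence of cut-offs with $[\psi]_p^p\le Cr^{-\tau_p}$.

We define an energy as a limit of Korevaar--Schoen functionals, as in \cite{KS}. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Put $\Delta u(y,z)=u(y)-u(z)$ and
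\[
dJ_j(y,z)=r_j^{-\beta_p}V(y,r_j)^{-1}1_{\{d(y,z)<r_j\}}\,d\mu(z)\,d\mu(y).
\]
For $u\in\F_p$ define a Radon measure $\Gamma_u$ by
\[
\int\varphi\,d\Gamma_u=\lim_{\mathcal U}\int\varphi(y)|\Delta u|^p\,dJ_j\qquad(\varphi\in C(M)),
\]
and let $\E(u)=\Gamma_u(M)$. By \eqref{e:equiv}, $\E(u)\asymp[u]_p^p$. The norm $(\|u\|_{L^p}^p+\E(u))^{1/p}$ is a limit of $L^p$ norms of linear images of $u$, so it satisfies Clarkson's inequalities. Hence $\F_p$ is reflexive. Also, (R1) gives
\begin{equation}\label{e:morrey}
\osc(u,B)^p\le Cr^{\tau_p}\,\Gamma_u(2\Lambda B)\qquad(B=B(x,r)).
\end{equation}

\subsection{Attainable exponents and density}

\begin{definition}
A family of cut-offs, one for each ball of radius $r\le2$, \emph{attains} the point $(q,t)$, where $1<q\le\infty$, if its members satisfy
\begin{equation}\label{e:attain}
S_q(\psi,n)\le C(r_n/r)^t\qquad(r_n\le r).
\end{equation}
A finite set of points is \emph{attainable} if a single family attains all of them.
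\end{definition}

\begin{lemma}\label{l:basic}
\begin{itemize}
\item[(a)] In \eqref{e:attain} one may replace $B_v$ by $\lambda B_v$ for any fixed $\lambda\ge1$. It suffices to find cut-offs for the balls $B_u$, and these may be assumed equal to $1$ on $\frac32B_u$.
\item[(b)] Let $q<\infty$. A family that attains $(q,t)$ also attains $(q,\tilde t)$ for $\tilde t<t$, the points $(\tilde q,t)$ for $q<\tilde q<\infty$, the points $(\tilde q,(t+\alpha)\tilde q/q-\alpha)$ for $\tilde q<q$, and $(\infty,t/q)$. A family that attains two finite points attains the segment between them.
\item[(c)] If $(q,t)$ is attainable and $q<\infty$, then $t\le\tau_q$.
\end{itemize}
\end{lemma}

\begin{proof}
Each $\lambda B_v$ lies in a ball $B_w$ a bounded number of levels higher. The maximum of boundedly many cut-offs for much smaller balls $B_u$ is a cut-off for a given ball $B$, equal to $1$ on $\frac32B$. This proves (a). Part (b) follows from $\osc\psi\le1$ and H\"older's inequality, since at most $C(r/r_n)^\alpha$ terms of $S_q(\psi,n)$ are non-zero. Part (c) follows from \eqref{e:PhiS}, since cut-offs for small balls are non-constant.
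\end{proof}

By (b) and (c), on an interval where $(R)_q$ holds, $\beta_q$ is non-decreasing and $\beta_q/q$ is non-increasing. So $\beta$ is locally Lipschitz there.

Given a family of cut-offs, let $\psi_v$ be the one for $B_v$ and put
\begin{equation}\label{e:pou}
\varphi_v=\psi_v\Big/\sum_{\tilde v\in V_n}\psi_{\tilde v}\qquad(v\in V_n).
\end{equation}
The denominator is at least $1$ and has locally boundedly many terms. Hence $\varphi_v$ vanishes outside $2B_v$ and satisfies the same bounds \eqref{e:attain} as the family.

\begin{proposition}\label{p:dense}
Assume $(R)_p$ and suppose that $\{(p,\tau_p),(q,t)\}$ is attainable. Then the functions $u\in\F_p$ with $\sup_nr_n^{-t}S_q(u,n)<\infty$ are dense in $\F_p$.
\end{proposition}

\begin{proof}
These functions form a linear space. For $u\in\F_p$ it contains $u_n=\sum_{v\in V_n}u(v)\varphi_v$, and $u_n\to u$ uniformly. Let $w\in V_j$. If $j<n$, then $\osc(u_n,B_w)\le\osc(u,2B_w)$. If $j\ge n$, then
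\[
\osc(u_n,B_w)\le\sum_{v\in V_n}\osc(u,3B_v)\osc(\varphi_v,B_w),
\]
with boundedly many non-zero terms. In both cases \eqref{e:equiv} gives $S_p(u_n,j)\le Cr_j^{\tau_p}[u]_p^p$. So $(u_n)$ is bounded in the reflexive space $\F_p$ and converges weakly to $u$. Mazur's lemma finishes the proof.
\end{proof}

\section{Attainability on metric measure spaces}\label{s:3}

Given an affine function $\ell(q)=\kappa+\delta q$, we say that the points $(q,\ell(q))$ and $(\infty,\delta)$ lie \emph{on} $\ell$. We say that $(q,t)$, $q<\infty$, lies \emph{above} $\ell$ if $t>\ell(q)$.

\subsection{Merging families of cut-offs}

\begin{lemma}\label{l:merge}
Let $q_0<q_1<q_2\le\infty$ and let $P_i$ have first coordinate $q_i$. Suppose that $P_0,P_2$ lie on $\ell$, that $P_1$ lies above $\ell$, and that $\ell(q_0)>0$. If $\{P_0,P_1\}$ and $\{P_1,P_2\}$ are attainable, then so is $\{P_0,P_2\}$.
\end{lemma}

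\begin{proof}
Write $P_1=(q_1,\ell(q_1)+\varepsilon)$. For each vertex $u$ fix cut-offs $\psi_u^{\rm low}$ and $\psi_u^{\rm high}$ for $B_u$, equal to $1$ on $\frac32B_u$, from families attaining $\{P_0,P_1\}$ and $\{P_1,P_2\}$ respectively.

\emph{Step 1. Pieces.} A \emph{piece} of level $k$ is a pair $\pp=(u,a)$ with $u\in V_k$ and $a\ge0$. Its height is $x(\pp)=ar_k^{-\delta}$. It is \emph{low} if $x(\pp)\le1$ and \emph{high} otherwise, and $\psi_\pp$ denotes $\psi^{\rm low}_u$ or $\psi_u^{\rm high}$ accordingly. Put
\[
m_q(\pp)=r_k^{-\kappa}x(\pp)^q,\qquad x_w(\pp)=ar_n^{-\delta}\osc(\psi_\pp,6B_w)\quad(w\in V_n,\ n\ge k).
\]
By hypothesis and Lemma \ref{l:basic}(a),
\begin{align}
\sum_{w\in V_n}r_n^{-\kappa}x_w(\pp)^{q_1}&\le C_02^{-\varepsilon(n-k)}m_{q_1}(\pp),\label{e:gain}\\
\sum_{w\in V_n}r_n^{-\kappa}x_w(\pp)^{q}&\le C_0m_q(\pp),\label{e:keep}
\end{align}
where $q=q_0$ if $\pp$ is low and $q=q_2$ if $\pp$ is high. For $q=\infty$, read \eqref{e:keep} as $x_w(\pp)\le C_0x(\pp)$. Fix $n_0\ge4$ with $C_0\sum_{j\ge n_0}2^{-\varepsilon j}\le\frac12$. From now on constants may depend on $n_0$. Fix also a final level $N$.

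A vertex $v$ with level in $[k+n_0,N]$ \emph{crosses} if $x_v(\pp)>1$ for low $\pp$, or $x_v(\pp)\le1$ for high $\pp$. It is a \emph{stopping vertex} of $\pp$ if it crosses and no strict ancestor does. Each stopping vertex $v$ gives a child piece
\[
\pp_v=\big(v,\ a\osc(\psi_\pp,6B_v)\big).
\]
The child has height $x_v(\pp)$, so its type is opposite to that of $\pp$. A vertex $w$ with level $n\in[k,N]$ is \emph{live} for $\pp$ if none of its ancestors of level at most $n-2$ is a stopping vertex. Stopping vertices are live.

\emph{Step 2. The new cut-offs.} By downward induction on the level define
\[
\tilde\psi_\pp=\min\Big\{\psi_\pp,\ \min_vg_v\Big\},\qquad g_v=\inf_{3B_v}\psi_\pp+\osc(\psi_\pp,6B_v)\big(1-\tilde\psi_{\pp_v}\big)\ \text{ on }3B_v.
\]
Here $v$ runs over the stopping vertices, and $g_v=+\infty$ outside $3B_v$. Since $g_v\ge\psi_\pp$ outside $2B_v$, the function $\tilde\psi_\pp$ is continuous. Clearly $0\le\tilde\psi_\pp\le\psi_\pp$. If $2B_v$ meets $B_u$, then $3B_v\subset\frac32B_u$, so $g_v\ge1$. Hence $\tilde\psi_\pp$ is a cut-off for $B_u$.

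Let $w\in V_n$ with $k\le n\le N$. On $B_w$ only those $v$ with $2B_v\cap B_w\neq\emptyset$ matter. If such a $v$ has level less than $n$, then $B_w\subset3B_v$, so $g_v$ is finite on $B_w$. If its level is at least $n$, then $3B_v\subset6B_w$. So the minimum $G$ of $\psi_\pp$ and all $g_v$ of the second kind takes values between $\inf_{6B_w}\psi_\pp$ and $\sup_{B_w}\psi_\pp$ on $B_w$.

Suppose that $w$ is not live, and let $v$ be a stopping ancestor of level at most $n-2$. Then $B_w\subset B_v$ and $6B_w\subset3B_v$. So $g_v=\inf_{3B_v}\psi_\pp\le G$ on $B_w$, and $G$ can be omitted from the minimum. The oscillation of a minimum is at most the largest oscillation. By induction,
\begin{equation}\label{e:max}
ar_n^{-\delta}\osc(\tilde\psi_\pp,B_w)\le\max\{x_w(\mathfrak q):w\text{ is live for }\mathfrak q\},
\end{equation}
where $\mathfrak q$ runs over $\pp$ and its descendants, and the maximum of the empty set is $0$.

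\emph{Step 3. Summation.} Take as root the low piece $\pp_0=(u,r_{k_0}^\delta)$, $u\in V_{k_0}$, of height $1$. By \eqref{e:gain} and the choice of $n_0$, the children of a piece carry at most half of its $m_{q_1}$. So, summing over $\pp_0$ and its descendants,
\begin{equation}\label{e:total}
\sum_\pp m_{q_1}(\pp)\le2r_{k_0}^{-\kappa}.
\end{equation}

Let $\pp$ have level $k$ and let $w\in V_n$ be live for $\pp$. Either $n<k+n_0+2$, or the grandparent $w^*$ of $w$ does not cross. In the second case we use $x_w\le4^{|\delta|}x_{w^*}$.

If $\pp$ is low, it follows that $x_w(\pp)\le C$. In particular, all high pieces have height in $(1,C]$.

If $\pp$ is high, we claim that
\begin{equation}\label{e:high}
\sum_{w\in V_n\text{ live}}r_n^{-\kappa}x_w(\pp)^{q_0}\le C2^{-\varepsilon(n-k)}m_{q_1}(\pp).
\end{equation}
For $n<k+n_0+2$ there are boundedly many non-zero terms, each at most $Cr_k^{-\kappa}\le Cm_{q_1}(\pp)$. For larger $n$ we have $x_{w^*}>1$, so $x_w^{q_0}\le Cx_{w^*}^{q_1}$, and \eqref{e:gain} applies.

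Every low piece other than the root is a child of a high piece. Summing \eqref{e:high} over $n$ and using \eqref{e:total}, we obtain $\sum_{\pp\text{ low}}m_{q_0}(\pp)\le Cr_{k_0}^{-\kappa}$. With \eqref{e:keep} for low pieces and \eqref{e:high} for high ones, this gives
\begin{equation}\label{e:sum}
\sum_\pp\ \sum_{w\in V_n\text{ live for }\pp}r_n^{-\kappa}x_w(\pp)^q\le Cr_{k_0}^{-\kappa}
\end{equation}
for $q=q_0$. If $q_2<\infty$, then \eqref{e:sum} also holds for $q=q_2$. Indeed, for low pieces $x_w^{q_2}\le Cx_w^{q_1}$ and we use \eqref{e:gain}; for high pieces we use \eqref{e:keep} and $m_{q_2}\le Cm_{q_1}$. If $q_2=\infty$, then $x_w(\pp)\le C$ for every piece and every live $w$.

By \eqref{e:max}, $\tilde\psi_{\pp_0}$ satisfies \eqref{e:attain} for $P_0$ and $P_2$ at all levels $n\le N$, with constants independent of $N$. Since $\ell(q_0)>0$, the oscillations on the balls of level $n$ tend to zero as $n\to\infty$, uniformly in $N\ge n$. So a subsequence converges uniformly as $N\to\infty$. The limit is the required cut-off for $B_u$.
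\end{proof}

\begin{proposition}\label{p:chain}
Let $P$ and $P_*$ lie on $\ell$, with first coordinates $p<p_*\le\infty$, and let $\ell(p)>0$. Let $A$ and $A_*$ lie above $\ell$, with first coordinates $a,a_*\in(p,p_*)$. Suppose that $\{P,A\}$ and $\{A_*,P_*\}$ are attainable, and that for each $q\in(p,a_*]$ some point $(q,t)$ above $\ell$ is attainable. Then $\{P,P_*\}$ is attainable.
\end{proposition}

\begin{proof}
Moving $A$ along the segment $PA$, we may assume that $a<a_*$. By Lemma \ref{l:basic}(b), each $q\in[a,a_*]$ has a neighbourhood over which a single family attains points above $\ell$. By compactness there are $p=q_0<q_1<\dots<q_k=p_*$ and points $P_i$ over them such that $P_0=P$, $P_k=P_*$, the other $P_i$ lie above $\ell$, and each $\{P_{i-1},P_i\}$ is attainable.

Lower the intermediate points to $(q_i,\ell(q_i)+\varepsilon f(q_i))$, with $\varepsilon$ small. Here $f(q)=(q-p)(p_*-q)$ if $p_*<\infty$, and $f(q)=\sqrt{q-p}$ otherwise. Then $P_i$ lies above the line through $P_0$ and $P_{i+1}$ for $0<i<k$. Lemma \ref{l:merge} shows successively that $\{P_0,P_2\},\dots,\{P_0,P_k\}$ are attainable.
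\end{proof}

\subsection{Higher integrability of $p$-harmonic functions}

The next proposition supplies the pairs $\{P,A\}$ when $P$ is a critical point $(p,\tau_p)$.

\begin{proposition}\label{p:end}
Assume $(R)_p$ and write $\tau=\tau_p$. Let $\iota\in\{1,-1\}$ and $\delta_0\in\mathbb R$. Suppose that the points $(q,\tau+\delta_0(q-p))$ are attainable, with a common constant, for a sequence of exponents $q\to p$ with $\iota(q-p)>0$. Then for every $\delta$ with $\iota\delta<\iota\delta_0$ there is $q_1$ with $\iota(q_1-p)>0$ such that
\[
\{(p,\tau),\ (q_1,\tau+\delta(q_1-p))\}
\]
is attainable.
\end{proposition}

In this subsection we keep these hypotheses and put $H=p\delta_0-\tau$. A \emph{harmonic pair} $(h,B)$ consists of $h\in\F_p$ and a ball $B$ of radius $r_j$, for some $j$, such that $\E(h)\le\E(h+g)$ for all $g\in\F_p$ vanishing outside $B^*:=20\Lambda B$. We write $\nu=\Gamma_h$ and discard the trivial case $\nu(B^*)=0$.

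\begin{lemma}\label{l:lower}
Let $q$ belong to the sequence and put $\theta_q=(q-p)/(p(q-1))$. For every harmonic pair and every $m\ge3$,
\[
\sum_{v\in V_{j+m},\ B_v\subset B^*}\Big(\frac{\nu(B_v)}{\nu(B^*)}\Big)^{1-\theta_q}\ge c\,2^{m\theta_qH}\Big(\frac{\nu(B)}{\nu(B^*)}\Big)^{q'},
\]
with $c$ independent of $q$.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$ and $n=j+m$. Take the cut-off $\chi$ for $2B$ that corresponds to $q$, and put $a_v=\osc(\chi,4B_v)$ for $v\in V_n$. Then
\begin{equation}\label{e:av}
\sum_va_v^q\le C2^{-m(\tau+\delta_0(q-p))}.
\end{equation}
Let $\psi=\sum_v\chi(v)\varphi_v$, with $\varphi_v$ built from the cut-offs of (R2) as in \eqref{e:pou}. Then $\psi=1$ on $B$, $\psi=0$ outside $5B$, and $\Gamma_\psi(B_v)\le Cr_n^{-\tau}a_v^p$.

Uniformly in $a$ and $b$,
\[
|a+tb|^p-|a|^p-pt|a|^{p-2}ab=o(t)(|a|^p+|b|^p)\qquad(t\to0).
\]
So minimality gives $\lim_{\mathcal U}\int|\Delta h|^{p-2}\Delta h\,\Delta g\,dJ_i=0$ for $g=\psi\cdot(h-h(x))$. We have $\Delta g=\psi(y)\Delta h+(h(z)-h(x))\Delta\psi$. H\"older's inequality on each ball $B_v$ and \eqref{e:morrey} give
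\begin{align*}
\nu(B)&\le\osc(h,6B)\sum_v\nu(B_v)^{1/p'}\Gamma_\psi(B_v)^{1/p}\\
&\le C2^{m\tau/p}\nu(B^*)^{1/p}\sum_{B_v\subset B^*}\nu(B_v)^{1/p'}a_v.
\end{align*}
Divide by $\nu(B^*)$, apply H\"older's inequality with exponents $q'$ and $q$, and use \eqref{e:av}. The result follows, because $q'/p'=1-\theta_q$ and
\[
q'\Big(\frac\tau p-\frac{\tau+\delta_0(q-p)}q\Big)=-\theta_qH.\qedhere
\]
\end{proof}

Lemma \ref{l:lower} bounds a moment of $\nu$ from below. We need an upper bound for a moment on the other side of $1$. For each $n$ fix a Borel partition $\{U_v\}_{v\in V_n}$ of $M$ with $U_v\subset B(v,r_n)$. Call a real number $H_1$ \emph{admissible} if there are $C$ and $\theta$, with $0<\iota\theta<\frac12$, such that for all harmonic pairs and all $m\ge0$,
\begin{equation}\label{e:adm}
Z_\theta(m):=\sum_{v\in V_{j+m}}\Big(\frac{\nu(U_v\cap B)}{\nu(B^*)}\Big)^{1+\theta}\le C2^{-m\theta H_1}.
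\end{equation}

\begin{lemma}\label{l:entropy}
Every $H_1$ with $\iota H_1<\iota H$ is admissible.
\end{lemma}

\begin{proof}
The number $0$ is admissible if $\iota=1$, and $\alpha$ is admissible if $\iota=-1$. Admissibility persists when $\iota H_1$ decreases. Define $H_0$ by $\iota H_0=\sup\iota H_1$, the supremum being over admissible $H_1$. Suppose, for a contradiction, that $\gamma_0:=\iota(H-H_0)>0$.

A \emph{partition at scale $s$} is a finite Borel partition of $M$ into sets of diameter at most $4s$, such that each ball of radius $s$ meets boundedly many of them. For probability vectors, $\Ent$ denotes entropy and $D(\cdot\|\cdot)$ relative entropy.

\emph{Step 1. A gain over one block of scales.} Let $\eta$ be small and $\rho=\eta^3$. Let $(h,B)$ be a harmonic pair and $s$ a dyadic number. Let $W\subset B^*$ have diameter at most $4s$ and $\nu(W)>0$. A partition at scale $2^{-m}s$ cuts $W$ into at most $C2^{\alpha m}$ children $Q$. Put $\pi_Q=\nu(Q)/\nu(W)$ and $W^\circ=\{y:B(y,\rho s)\subset W\}$. A child is \emph{peripheral} if it is not contained in $W^\circ$.

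We claim that there is $\gamma>0$, independent of $\eta$, with the following property. For each small $\eta$ there are arbitrarily large $m$ such that
\begin{equation}\label{e:block}
\iota\big(\Ent(\pi)/m-H_0\big)\ge\gamma-C\eta
\end{equation}
for every $W$ whose peripheral children have $\pi$-mass at most $\eta$.

Cover $W^\circ$ by balls $B_i$ of a common dyadic radius comparable to $\rho s$, with bounded overlap of the $B_i^*$ and with $B_i^*\subset W$. Each $(h,B_i)$ is a harmonic pair. Regard $X=-m^{-1}\log\pi_Q$ as a random variable under $\pi$, so that $\mathbb EX=\Ent(\pi)/m$.

Choose an admissible $H_1$ within $\eta$ of $H_0$, with exponent $\theta_1$. Applying \eqref{e:adm} in each $B_i$ gives
\[
\sum_{Q\text{ not peripheral}}\pi_Q^{1+\theta_1}\le C_\eta2^{-m\theta_1H_1}.
\]
By Chebyshev's inequality, for large $m$,
\begin{equation}\label{e:loss}
\mathbb P\big(\iota(X-H_0)<-2\eta\big)\le2\eta.
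\end{equation}

Next let $K\ge1$. Take $q$ far out in the sequence and put $\theta=\theta_q$, $m=\lceil K/|\theta|\rceil$. By bounded overlap, the balls with $\nu(B_i)\ge c_0\nu(B_i^*)$ carry at least $\nu(W)/4$, where $c_0$ does not depend on $\eta$. Apply Lemma \ref{l:lower} in each of them and sum. The number of balls and the ratio of their radius to $s$ depend on $\eta$, but they enter only through powers with exponent $O(|\theta|)$, which tend to $1$. So for large $m$,
\[
\sum_Q\pi_Q^{1-\theta}\ge c_12^{m\theta H},
\]
with $c_1\in(0,1)$ independent of $\eta$ and $K$. Thus $Y=2^{m\theta(X-H)}$ has $\mathbb EY\ge c_1$. Counting children gives $\mathbb EY^2\le2^{CK}$. By the Paley--Zygmund inequality, $Y\ge c_1/2$ with probability at least $c_2=c_1^22^{-CK}/4$. Fix $K$ with $\log(2/c_1)/K\le\gamma_0/2$. Then
\begin{equation}\label{e:win}
\mathbb P\big(\iota(X-H_0)\ge\gamma_0/2\big)\ge c_2.
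\end{equation}
Finally, $X\ge0$ and $\mathbb E[X1_E]\le C\mathbb P(E)+1/m$ for every event $E$. So \eqref{e:loss} and \eqref{e:win} give \eqref{e:block} with $\gamma=c_2\gamma_0/2$.

\emph{Step 2. Averaging over blocks.} Let $\eta$ be small and let $m$ be as in Step 1. Let $\theta$ have sign $\iota$; its size is fixed below in terms of $\eta$ and $m$. Let $(h,B)$ be a harmonic pair of radius $r_j$, let $k\ge1$ and put $Z=Z_\theta(km)$. We may assume that $Z>0$. Define probability measures
\[
\bar\nu=\frac{\nu|_{B^*}}{\nu(B^*)},\qquad\nu'=Z^{-1}\sum_{v\in V_{j+km}}\bar\nu(U_v\cap B)^\theta\,\bar\nu|_{U_v\cap B},
\]
omitting the terms of measure zero. A direct computation gives
\begin{equation}\label{e:gibbs}
-\log Z=\theta\Ent\big((\nu'(U_v))_v\big)+(1+\theta)D(\nu'\|\bar\nu).
\end{equation}

For $0\le i\le k$ put $s_i=r_{j+im}$ and choose $\xi_i$ uniformly in $[1,2]$. Enumerate $V_{j+im}$ and assign each point of $M$ to the first ball $B(v,\xi_is_i)$ that contains it. This gives a partition $\mathcal Q_i$ at scale $s_i$. It cuts a given ball of radius $t$ with probability at most $Ct/s_i$. Let $\mathcal P_i=\mathcal Q_0\vee\dots\vee\mathcal Q_i$ and let $\mathcal P_i(y)$ be its element containing $y$. We can choose the $\xi_i$ so that
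\begin{equation}\label{e:thin}
\frac1k\sum_{i<k}\nu'\{y:B(y,2\rho s_i)\not\subset\mathcal P_i(y)\}\le C\rho.
\end{equation}

A set $W\in\mathcal P_i$ with $\nu'(W)>0$ meets $B$, so it lies in $B^*$. Let $\pi_W$ and $\pi_W'$ be the distributions of its children in $\mathcal P_{i+1}$ under $\nu$ and $\nu'$. Each $U_v$ meets at most $C^k$ elements of $\mathcal P_k$, and each element of $\mathcal P_k$ meets at most $C$ of the $U_v$. So the entropies of $\nu'$ on these two partitions differ by at most $Ck$. By \eqref{e:gibbs} and the chain rules for $\Ent$ and $D$,
\begin{equation}\label{e:chainrule}
-\log Z\ge\sum_{i<k}\sum_{W\in\mathcal P_i}\nu'(W)T_W-C|\theta|k,
\end{equation}
where $T_W=\theta\Ent(\pi_W')+(1+\theta)D(\pi_W'\|\pi_W)$. We always have
\[
T_W\ge\theta mH_0-C|\theta|m.
\]

Call $W$ \emph{thin} if its peripheral children have $\pi'_W$-mass at most $\eta/2$. For large $m$, every point of a peripheral child belongs to the set in \eqref{e:thin}. So, on average over $i$, the sets that are not thin have $\nu'$-measure at most $C\rho/\eta\le\eta$.

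By Pinsker's inequality there is $c_3=c_3(\eta,m)>0$ such that $D(\pi_W'\|\pi_W)\le c_3$ implies that the two distributions differ by at most $\eta/2$ in total variation and by at most $\eta m$ in entropy. If $W$ is thin and $D(\pi_W'\|\pi_W)\le c_3$, Step 1 applies and gives
\[
T_W\ge\theta mH_0+|\theta|m(\gamma-C\eta).
\]
If $D(\pi_W'\|\pi_W)>c_3$, the same bound holds once $|\theta|$ is small compared with $c_3/m$. Fix such a $\theta$. Then \eqref{e:chainrule} gives
\[
-\log Z_\theta(km)\ge km\big(\theta H_0+|\theta|(\gamma-C\eta-C/m)\big).
\]
For $\eta$ small and $m$ large this is \eqref{e:adm} with $H_1=H_0+\iota\gamma/2$, at depths divisible by $m$. The other depths only change the constant. This contradicts the definition of $H_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:end}]
Let $B$ have radius $r$. By reflexivity and \eqref{e:morrey}, there is a minimizer $h$ of $\E$ among the functions in $\F_p$ that equal $1$ on $B$ and $0$ outside $2B$. By truncation we may assume $0\le h\le1$. By (R2), $\E(h)\le Cr^{-\tau}$. Hence \eqref{e:morrey} gives $\osc(h,B(y,s))\le C(s/r)^{\tau/p}$. The function $\psi=0\vee(3h-1)\wedge1$ is a cut-off for $B$, and it satisfies \eqref{e:attain} for $(p,\tau)$.

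We have $0<h<1$ within distance $cr$ of the set $F=\{\frac16\le h\le\frac56\}$. So there are boundedly many harmonic pairs $(h,B_i)$, with radii comparable to $r$, such that the balls $\frac12B_i$ cover $F$. If $r_n/r$ is small, $v\in V_n$ and $\osc(\psi,B_v)>0$, then $B_v\subset F$, and so $2\Lambda B_v$ lies in some $B_i$.

By Lemma \ref{l:entropy}, $H_1=p\delta-\tau$ is admissible. Let $\theta$ be its exponent and put $q_1=p(1+\theta)$. Summing over these $v$ and using \eqref{e:morrey} and \eqref{e:adm}, we get
\[
S_{q_1}(\psi,n)\le C\sum_v\big(r_n^\tau\Gamma_h(2\Lambda B_v)\big)^{1+\theta}\le C(r_n/r)^{\tau(1+\theta)+\theta H_1}.
\]
The exponent equals $\tau+\delta(q_1-p)$. For the boundedly many remaining levels the estimate is trivial.
\end{proof}

\subsection{Intersections and H\"older regularity}

\begin{proof}[Proof of Theorem \ref{t:inter}]
(i) If $u\in\F_{p_1}\cap\F_{p_2}$, H\"older's inequality gives $u\in B^{L(q)/q}_{q,\infty}$. Since $L(q)/q>\sigma_q^\#$, $u$ is constant.

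(ii) Put $\ell=L-\alpha$ and let $\delta$ be its slope. By \eqref{e:chord} there is $c'>0$ such that $\tau_q\ge\tau_{p_1}+(\delta+c')(q-p_1)$ for $q>p_1$ close to $p_1$. As $p_1$ is tame, Proposition \ref{p:end} with $\iota=1$ gives a point $A$ above $\ell$ with $\{(p_1,\tau_{p_1}),A\}$ attainable.

Likewise $\tau_q\ge\tau_{p_2}+(\delta-c')(q-p_2)$ for $q<p_2$ close to $p_2$. Proposition \ref{p:end} with $\iota=-1$ gives a point $A_*$ above $\ell$ with $\{A_*,(p_2,\tau_{p_2})\}$ attainable. By Lemma \ref{l:basic}(b) we may assume that $A$ and $A_*$ lie over $(p_1,p_2)$.

For $p_1<q<p_2$ the point $(q,\tau_q)$ is attainable and lies above $\ell$. By Proposition \ref{p:chain}, $\{(p_1,\tau_{p_1}),(p_2,\tau_{p_2})\}$ is attainable. Now apply Proposition \ref{p:dense} at $p_1$ and at $p_2$, and use \eqref{e:PhiS}.
\end{proof}

We shall use the following form of Sard's theorem. If $f$ is locally Lipschitz on an interval, then for almost every $y$ the derivative of $f$ exists and is non-zero at every point of $f^{-1}(y)$. Removing countably many more values of $y$, we may also assume that all these points are tame. We call such a value $y$ \emph{generic}.

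\begin{proof}[Proof of Corollary \ref{c:convex}]
The first statement follows from Theorem \ref{t:inter}(i). If $\beta$ is not convex, there are $a<b<b'$ and an affine $L_0$ such that $\beta-L_0$ vanishes at $a$ and $b'$ and is positive at $b$. Let $y>0$ be a small generic value of $\beta-L_0$. The component $(p_1,p_2)$ of $\{\beta-L_0>y\}$ containing $b$ satisfies the hypotheses of Theorem \ref{t:inter}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:holder}]
If $u\in\F_p$ is $\delta$-H\"older and $q>p$, then
\begin{equation}\label{e:obstruction}
u\in B^{\sigma}_{q,\infty}\qquad\text{with }q\sigma=\beta_p+\delta(q-p).
\end{equation}
If $\delta>\delta_p$, then $\sigma>\sigma_q^\#$ for some $q$, and $u$ is constant.

Let $\delta<\delta_1<\delta_p$ and $\ell(q)=\tau_p+\delta_1(q-p)$. Then $(q,\tau_q)$ lies above $\ell$ for all $q>p$. Proposition \ref{p:end} with $\delta_0=\delta_p$ gives $A$ above $\ell$ with $\{(p,\tau_p),A\}$ attainable. Take $Q$ so large that $\ell(Q)/Q>\delta$ and $A$ lies over $(p,Q)$. By Lemma \ref{l:basic}(b), a family attaining $(Q,\tau_Q)$ also attains $(Q,\ell(Q))$ and a point $A_*$ above $\ell$, slightly to the left of $Q$. By Proposition \ref{p:chain}, $\{(p,\tau_p),(Q,\ell(Q))\}$ is attainable. Hence so is $\{(p,\tau_p),(\infty,\delta)\}$, and Proposition \ref{p:dense} applies.
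\end{proof}

For the applications put
\[
g(q)=\beta_q-q.
\]

\begin{lemma}\label{l:g}
\begin{itemize}
\item[(a)] If $p<q_0$ and $g(p)>g(q_0)$, then $\F_p$ contains no non-constant Lipschitz function. If also $q>q_0$ and $g(q)\ge g(q_0)$, then $\F_p\cap\F_q$ consists of constants.
\item[(b)] Suppose that $(R)_q$ holds on $[p,\infty)$, that $p$ is tame, and that $g$ is bounded there. Suppose that
\begin{equation}\label{e:gup}
g(q)>g(p)\ \text{ for all }q>p,\qquad\liminf_{q\downarrow p}\frac{g(q)-g(p)}{q-p}>0.
\end{equation}
Then $\F_p\cap\F_q$ is dense in both spaces for an uncountable and unbounded set of $q>p$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{e:obstruction} and Theorem \ref{t:inter}(i). For (b), the function $f(q)=(g(q)-g(p))/(q-p)$ is positive and locally Lipschitz on $(p,\infty)$, is bounded away from $0$ near $p$, and tends to $0$ at infinity. For a small generic value $y>0$ of $f$, let $p_2$ be the first point with $f(p_2)=y$. Then $f'(p_2)<0$. On $[p,p_2]$ the difference between $\beta$ and its chord is $(q-p)(f(q)-y)$, so \eqref{e:chord} holds. Finally, $p_2\to\infty$ as $y\to0$.
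\end{proof}

\section{The Sierpi\'nski gasket and the Sierpi\'nski carpet}\label{s:4}

We use the usual coordinates, since the normalization of the diameter plays no role. The cells of a self-similar set $K$ are denoted by $K_w=F_w(K)$. Both fractals are quasiconvex, so $q\le\beta_q\le q+\alpha$ by \cite{Bau}; see also \cite[Section 1.2]{GYZ}. In particular $g$ is bounded.

\subsection{Property $(R)_p$ holds on fractals}\label{ss:verify}

We use three known facts.
\begin{itemize}
\item If $\tau_p>0$, then $\F_p$ embeds into the continuous functions, with $\osc(u,K)\le C[u]_p$ \cite{Bau}.
\item The weak-monotonicity property $[u]_p^p\le C\liminf_{s\to0}\Phi_{p,u}^{\sigma_p^\#}(s;K)$ holds for all $p>1$ on nested fractals \cite[Section 4]{GYZ} and on the carpet \cite[Theorem 1.4]{MS}.
\item On nested fractals $\tau_p>0$ for all $p>1$, and any data on the boundary vertices extend to a function in $\F_p$ \cite[Section 4.2]{GYZ}. On the carpet there are cut-offs with $[\psi]_p^p\le Cr^{-\tau_p}$ \cite[Theorems 1.4 and 1.5]{MS}.
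\end{itemize}
On the carpet, $\tau_p\ge p-\alpha>0$ for $p\ge2$.

Applying the first two facts to $u\circ F_w$ gives (R1) with the cell $K_w$ in place of both balls. A ball is covered by a cell of comparable size and its neighbours, so (R1) follows. On the carpet, (R2) then follows from \eqref{e:equiv}.

On a nested fractal, choose a level at which the cells have size a small fixed fraction of $r$. Give the vertices of that level the value $1$ in $\frac32B$ and $0$ elsewhere, and extend in each cell. This gives a cut-off for $B$ which is non-constant on boundedly many of these cells, and (R2) follows. The same construction shows the following on the gasket.

\begin{itemize}
\item[$(*)$] Suppose that the boundary values $(0,1,1)$ have a continuous extension $u$, with values in $[0,1]$, such that $\sum_{|w|=n}\osc(u,K_w)^q\le C2^{-nt}$ for all $n$. Then the resulting cut-offs attain $(q,t)$. If $\osc(u,K_w)\le C2^{-|w|}$, they attain $(\infty,1)$.
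\end{itemize}

\subsection{Lipschitz functions on the gasket}

Here $\tau_2=\log(5/3)$, and the relevant line is
\[
\ell(q)=\tau_2+q-2=q-\log(12/5).
\]
We extend functions from the three vertices of a cell to the three midpoints of its sides, and iterate.

For $0<t\le\frac15$, the \emph{linear rule} with parameter $t$ gives the midpoint of the side $xy$ the value $\frac{1-t}2(u(x)+u(y))+tu(z)$, where $z$ is the third vertex. The value $t=\frac15$ gives the harmonic extension. Put
\[
F(q,t)=(1-3t)^q+2(1+3t^2)^{q/2}.
\]

\begin{lemma}\label{l:linear}
The cut-offs obtained from the linear rule with parameter $t$ attain $(q,q-\log F(q,t))$ for every $q\in[2,4]$.
\end{lemma}

\begin{proof}
On $\mathbb R^3$ modulo constants use the Euclidean norm $\|u\|^2=\sum_{i<j}(u_i-u_j)^2$. Let $u^{(i)}$ be the vertex values on the $i$-th subcell. The map $u\mapsto2u^{(i)}$ has the eigenvalue $A=1+t$ on the $i$-th coordinate vector and the eigenvalue $A'=1-3t$ on its orthogonal complement. So, for $\|u\|=1$,
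\[
\|2u^{(i)}\|^2=a+bc_i,\qquad a=\tfrac12(A^2+A'^2),\quad b=\tfrac12(A^2-A'^2),
\]
where $c_i=\cos(2\phi+4\pi i/3)$ for some angle $\phi$.

The $c_i$ are the roots of $4c^3-3c=\xi$, with $\xi=\cos6\phi$. Let $f(c)=(a+bc)^{q/2}$. For $|\xi|<1$, the derivative of $\sum_if(c_i)$ with respect to $\xi$ is one quarter of the second divided difference of $f'$ at $c_1,c_2,c_3$. It is non-positive, since $f'''\le0$ for $2\le q\le4$. The sum is therefore largest at $\xi=-1$, where the roots are $-1,\frac12,\frac12$. There it equals $F(q,t)$. Hence
\[
\sum_i\|u^{(i)}\|^q\le2^{-q}F(q,t)\|u\|^q.
\]
The rule takes convex combinations, so the oscillation on a cell is that of its vertex values. Iterate and apply $(*)$.
\end{proof}

We have $F(2,\frac15)=\frac{12}5$, and direct evaluation gives
\begin{equation}\label{e:table}
\begin{aligned}
F(2.2,\,0.2)&<2.399,\\
F(2.2,\,0.18)&<2.397,&\qquad F(3,\,0.18)&<2.397,\\
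F(3,\,0.125)&<2.387,&F(4,\,0.125)&<2.345.
\end{aligned}
\end{equation}
Since $F$ is convex in $q$, for each $q\in(2,4]$ one of these three values of $t$ gives $F(q,t)<\frac{12}5$. That harmonic functions just beat the Lipschitz rate on average, as the first line expresses, reflects the bounds on energy ratios of Bell, Ho and Strichartz \cite{BHS}.

\begin{lemma}\label{l:subst}
The set $\{(q,q-\log(7/3)),\ (\infty,1)\}$ is attainable for every finite $q\ge4$.
\end{lemma}

\begin{proof}
Consider three patterns of vertex values $(a,b,c)$, up to permutations and non-constant affine maps of $\mathbb R$:
\[
T=(0,1,1),\qquad S=(0,\tfrac12,1),\qquad U=(0,\tfrac34,1).
\]
Extend them as in the table. The last column lists the patterns of the three subcells, each with twice its oscillation as a factor.
\[
\begin{array}{c|c|c}
\text{pattern}&\text{midpoints of }(ab,\ ac,\ bc)&\text{subcells}\\\hline
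T&(1/2,\ 1/2,\ 3/4)&T,\ S,\ S\\
S&(3/8,\ 1/2,\ 5/8)&U,\ U,\ \frac12S\\
U&(3/8,\ 1/2,\ 3/4)&U,\ S,\ \frac34T
\end{array}
\]
The new values lie in the range of the old ones, and no factor exceeds $1$. So iteration gives a function with $\osc(u,K_w)\le2^{-|w|}$. Give $T,S,U$ the weights $\frac32,1,\frac98$. Then
\[
\tfrac32+2\le\tfrac73\cdot\tfrac32,\qquad\tfrac94+\big(\tfrac12\big)^4\le\tfrac73,\qquad\tfrac98+1+\big(\tfrac34\big)^4\tfrac32\le\tfrac73\cdot\tfrac98.
\]
Hence $\sum_{|w|=n}(2^n\osc(u,K_w))^q\le\frac32(7/3)^n$ for $q\ge4$, and $(*)$ applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gasket}]
We first check tameness. By \cite{HPS} there is a convex, $q$-homogeneous function $E_q$ on $\mathbb R^3$ modulo constants which is invariant under permutations and decreases under truncation, and for which minimal extension multiplies the total energy by a fixed factor. This factor is $2^{-\tau_q}$ \cite[Section 4.2]{GYZ}. Normalize $E_q(0,0,1)=1$. Convexity and truncation at $y$ give $2^{-q}\le E_q(0,y,1)\le1$ for $0\le y\le1$. So minimal extension gives $(*)$ for $(q,\tau_q)$ with $C=2^q$, and $\kappa_q$ is locally bounded.

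(i) Let $P=(2,\tau_2)$ and $P_*=(\infty,1)$, which lie on $\ell$. By Lemma \ref{l:linear} with $t=\frac15$ and \eqref{e:table}, $\{P,A\}$ is attainable for a point $A$ above $\ell$ with first coordinate $2.2$. By Lemma \ref{l:subst}, $\{A_*,P_*\}$ is attainable for $A_*=(4,4-\log(7/3))$, which lies above $\ell$. By \eqref{e:table}, a point above $\ell$ is attainable over each $q\in(2,4]$. So $\{P,P_*\}$ is attainable by Proposition \ref{p:chain}, and Proposition \ref{p:dense} gives (i).

(ii) The same points, Lemma \ref{l:subst} and Lemma \ref{l:basic}(c) show that $g(q)>g(2)$ for all $q>2$. By convexity, $F(q,\frac15)\le\frac{12}5-c(q-2)$ on $[2,2.2]$. So \eqref{e:gup} holds at $p=2$, and Lemma \ref{l:g}(b) applies.

(iii) For $p<\log(12/5)$ we have $g(p)>\alpha-p>\log(5/4)=g(2)$. Apply Lemma \ref{l:g}(a) with $q_0=2$.
\end{proof}

\subsection{Lipschitz functions on the carpet}

Now $K$ is the standard carpet in $[0,1]^2$, $\alpha=\log_38$, and we put $D_0=\log_36$. We show that $g$ is larger near infinity than at $2$. The first lemma is a flow estimate of the kind used by Barlow and Bass \cite{BB}.

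\begin{lemma}\label{l:flow}
$g(2)\le\log_3(32/27)$.
\end{lemma}

\begin{proof}
Assign to a cell the inflows $(f_L,f_R,f_T,f_B)$ through its left, right, top and bottom sides, with sum zero. Put
\[
a=\tfrac12(f_L-f_R),\quad b=\tfrac12(f_T-f_B),\quad e=\tfrac12(f_L+f_R),\qquad N=a^2+b^2+\tfrac23e^2.
\]
To pass to the eight subcells, split each inflow equally among the three parts of its side. Let nothing flow into the hole, and let there be no circulation around it. This rule is linear and commutes with the symmetries of the square. So the sum of $N$ over the subcells has the form $A(a^2+b^2)+A'e^2$.

For the inflows $(1,-1,0,0)$ the subcells are, up to symmetry and sign, four copies of $(\frac13,-\frac12,0,\frac16)$, two of $(\frac13,0,-\frac16,-\frac16)$ and two of $(\frac12,-\frac12,0,0)$. This gives $A=\frac43$. For $(1,1,-1,-1)$ they are four copies of $(\frac13,-\frac16,-\frac13,\frac16)$ and four of $(\frac13,0,-\frac16,-\frac16)$. This gives $A'=\frac{19}{27}\le\frac43\cdot\frac23$.

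Starting from $(1,-1,0,0)$, we obtain a unit flow from left to right with $\sum_{|w|=n}N_w\le(4/3)^n$. By (R2) there is $u\in\F_2$ equal to $1$ on the left side of $K$ and to $0$ on the right side. Multiply each inflow by the value of $u$ at the midpoint of the corresponding side, and sum. Interior sides cancel, so by \eqref{e:equiv},
\[
1\le C\sum_{|w|=n}N_w^{1/2}\osc(u,K_w)\le C(4/3)^{n/2}\,3^{-n\tau_2/2}.
\]
Thus $3^{\tau_2}\le4/3$, which is the claim.
\end{proof}

The second lemma uses the observation that a curve which is not nearly straight has spare length, familiar from the study of wiggly sets \cite{BJ}. We also use the fact that every non-trivial segment in $K$ has one of the slopes $0,\pm\frac12,\pm1,\pm2,\infty$ \cite{DT}.

\begin{lemma}\label{l:straight}
Let $D>D_0$. For all large $Q$, the set $\{(Q,Q-D),(\infty,1)\}$ is attainable.
\end{lemma}

\begin{proof}
Let $B$ be a ball of radius $r$ with $K\not\subset2B$; otherwise take $\psi=1$. Let $s_0$ be the largest power of $3$ that is at most $r/10$. Let $L$ be a large power of $3$ and put $s_i=s_0L^{-i}$. Let $E_i$ be the set of points within $s_{i+1}$ of a segment that has length at least $s_i$ and lies in the $2s_{i+1}$-neighbourhood of $K$.

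\emph{Step 1. The sets $E_i$ are small.} We claim that, for $L$ large, a cell of side $s_i$ has at most $\frac12L^D$ subcells of side $s_{i+1}$ within distance $4s_{i+1}$ of $E_i$.

Let $s\le1$ and $b\ge3$ be powers of $3$, and let $\Sigma_s$ be the union of the segments of length $s$ in $K$. Each such segment crosses a horizontal or vertical midline of a cell of side $s/3$. Within that cell the midline meets $K$ in a copy of the middle-thirds Cantor set. As there are only six slopes, the $3s/b$-neighbourhood of $\Sigma_s$ meets at most $Cb\cdot b^{\log_32}=Cb^{D_0}$ subcells of side $s/b$ of a given cell of side $s$. Fix $b$ with $Cb^{D_0}\le b^{D_1}$, where $D_0<D_1<D$.

Up to translation and scaling, there are finitely many configurations of cells of side $s$ near a point. By compactness there is $\eta=\eta(b)>0$ such that every segment of length $s$ in the $\eta s$-neighbourhood of $K$ lies within $s/b$ of $\Sigma_s$. So the subcells in question lie in the $3s/b$-neighbourhood of $\Sigma_s$ whenever $C(b)s_{i+1}\le s\le s_i$. Using $s=s_i,\,s_i/b,\,s_i/b^2,\dots$ we find that their number is at most $C'(b)L^{D_1}$. This proves the claim. Fix $L$.

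\emph{Step 2. A length with a discount away from the $E_i$.} For $l<i$ put $t_{l,i}=2\sum_{l<j<i}s_j\le4s_{l+1}$, and define
\[
\rho_i(y)=(1-\varepsilon)^{\#\{l<i\,:\,d(y,E_l)>t_{l,i}\}}.
\]
An \emph{$i$-chain} is a finite sequence $(y_j)$ in $K$ with steps at most $2s_i$. Its \emph{$i$-length} is $\sum_j\rho_i(y_j)|y_{j+1}-y_j|$.

Cut an $(i+1)$-chain into blocks, each ending at the first point at distance at least $s_i$ from its initial point $z$. Discard the last, incomplete block. The end points of the blocks form an $i$-chain. If $y$ is the start of a step in a block, then $\rho_{i+1}(y)\ge(1-\varepsilon)\rho_i(z)$, and $\rho_{i+1}(y)\ge\rho_i(z)$ if $y\in E_i$.

If all points of a block are within $s_{i+1}$ of its chord, then the chord lies in the $2s_{i+1}$-neighbourhood of $K$, and all the points belong to $E_i$. Otherwise the Euclidean length of the block is at least $1+cL^{-2}$ times that of its chord. Choose $\varepsilon>0$ with $(1-\varepsilon)(1+cL^{-2})\ge1$. In both cases the $(i+1)$-length of the block is at least the $i$-length of its chord. By induction, the $N$-length of an $N$-chain is at least the distance between its ends minus $\sum_is_i\le r/2$.

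\emph{Step 3. The cut-off.} Let $f_N(y)$ be the infimum of the $N$-lengths of $N$-chains from $y$ to $K\setminus2B$, and put $\psi_N=\min\{1,2f_N/r\}$. By Step 2, $\psi_N$ is a cut-off for $B$.

Let $K_w$ be a cell of side $s_n$, $n\le N$. Any two of its points are joined in $K_w$ by a curve of length at most $Cs_n$. So
\[
\osc(\psi_N,K_w)\le C(s_n/r)(1-\varepsilon)^{k(w)},
\]
where $k(w)$ counts the $i<n$ for which the ancestor of $K_w$ of side $s_{i+1}$ is farther than $4s_{i+1}$ from $E_i$. By Step 1,
\[
\sum_w\osc(\psi_N,K_w)^Q\le C(s_n/r)^Q\Big(\tfrac12L^D+L^2(1-\varepsilon)^Q\Big)^n\le C(s_n/r)^{Q-D}
\]
as soon as $L^2(1-\varepsilon)^Q\le\frac12L^D$. The $\psi_N$ are uniformly $C/r$-Lipschitz, and any uniform limit point is the required cut-off.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:carpet}]
By Lemmas \ref{l:flow}, \ref{l:straight} and \ref{l:basic}(c),
\[
g(2)\le\log_3(32/27)<\log_3(4/3)=\alpha-D_0\le\liminf_{q\to\infty}g(q).
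\]

(i) Let $y\in(g(2),\alpha-D_0)$ be a generic value of $g$ on $[2,\infty)$, and let $p$ be the largest point with $g(p)=y$. Then $p$ is tame and \eqref{e:gup} holds. These points $p$ do not form a null set, because their image under the locally Lipschitz function $g$ has positive measure.

Let $\ell(q)=\tau_p+q-p=q+y-\alpha$. By \eqref{e:gup}, the point $(q,\tau_q)$ lies above $\ell$ for every $q>p$. Proposition \ref{p:end}, with some $\delta_0>1$, gives $A$ above $\ell$ with $\{(p,\tau_p),A\}$ attainable. Choose $D\in(D_0,\alpha-y)$ and a large $Q$. Then $A_*=(Q,Q-D)$ lies above $\ell$, and $\{A_*,(\infty,1)\}$ is attainable by Lemma \ref{l:straight}. By Propositions \ref{p:chain} and \ref{p:dense}, the Lipschitz functions in $\F_p$ are dense. The statement on intersections follows from Lemma \ref{l:g}(b).

(ii) The line $x_1=\frac12$ meets $K$ in a middle-thirds Cantor set, whose $s$-neighbourhood has measure comparable to $s^{\log_34}$. The indicator function of the left half of $K$ therefore shows that $\beta_p\ge\log_34$ for every $p$. So $g(p)>g(2)$ for $p<\log_3(27/8)$. Also $g(q)>g(2)$ for all large $q$. Apply Lemma \ref{l:g}(a) with $q_0=2$.
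\end{proof}

\end{document}
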